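\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title[Infinite point blow-up for critical gKdV]{A short construction of infinite point blow-up\\ for the critical generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the mass critical generalized Korteweg--de Vries equation, Manatova proved that every blow-up rate $(T-t)^{-\nu}$ with $\frac12<\nu<1$ is attained by solutions starting arbitrarily close to the soliton in $H^1$. We give a short proof of this theorem.

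The solution is constructed backward in time, near the sum of a soliton and a fixed tail whose sign is reversed behind the soliton. The remainder is controlled by the conservation of mass and energy and by two explicit identities. The only results we quote are the local Cauchy theory and the coercivity of the linearized operator. The argument also gives rates that are not powers, and the convergence in $H^1$ of the regular part at the blow-up time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
This article concerns finite time blow-up for the quintic generalized Korteweg--de Vries equation (gKdV)
\begin{equation}\label{gkdv}
\partial_tU+\partial_x(\partial_x^2U+U^5)=0,\qquad x\in\RR .
\end{equation}
We use the Cauchy theory of Kenig, Ponce and Vega \cite[Section 2]{KPV} in the following form. Let $\gamma>0$. Any datum in $H^\gamma$ generates a solution in $C([-T_0,T_0],H^\gamma)$, unique in a suitable class, where $T_0$ depends only on the $H^\gamma$ norm of the datum. The solution depends continuously on the datum in $H^\gamma$, and any higher Sobolev regularity persists on the same interval. Solutions in $H^1$ conserve
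\[
M(U)=\int U^2,\qquad E(U)=\frac12\int U_x^2-\frac16\int U^6 .
\]
The equation is invariant under translations and under the scaling $U\mapsto\lambda_0^{1/2}U(\lambda_0^3t,\lambda_0x)$, which preserves $M$. The ground state $Q(x)=(3\sech^2(2x))^{1/4}$ satisfies $Q''+Q^5=Q$ and $E(Q)=0$. Setting
\[
Q_{\lambda,\sigma}(x)=\lambda^{-1/2}Q\Big(\frac{x-\sigma}{\lambda}\Big),
\]
the solitons are the solutions $Q_{\lambda,\sigma+t/\lambda^2}$.

Solutions with $M(U)<M(Q)$ are global \cite{We83}. Martel, Merle and Rapha\"el \cite{MMR1} showed that for data close to $Q$ and sufficiently decaying on the right, blow-up near the solitons occurs with $\|U_x(t)\|_{L^2}\sim C(T-t)^{-1}$. In \cite{MMR3}, they found that a slowly decaying tail placed ahead of the soliton changes this law, and they obtained all the rates $(T-t)^{-\nu}$ with $\nu>\frac{11}{13}$. Manatova \cite{Man} then reached every $\nu\in(\frac12,1)$. She has since treated the endpoint $\nu=\frac12$; see the account in \cite[Section 1.2]{Boz}. In all these cases the soliton escapes to $+\infty$. For $\nu<\frac12$ it stops at a finite point, and Martel and Pilod constructed such solutions for $\nu=\frac25$ in \cite{MP24} and for $\nu\in(\frac37,\frac12)$ in \cite{MP26}.

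\subsection{Main result}
Our purpose is to give a simple proof of the following statement. For $C_0=(3\nu-1)^{-\nu}$, it contains \cite[Theorem 1.1]{Man}.

\begin{theorem}\label{th:1}
Let $\nu\in(\frac12,1)$, $C_0>0$ and $\delta>0$. There exist $T>0$ and a solution $U\in C([0,T),H^1)$ of \eqref{gkdv} with $\|U(0)-Q\|_{H^1}\le\delta$, of the form
\[
U(t)=Q_{\lambda(t),\sigma(t)}+r(t),
\]
where $\lambda$ and $\sigma$ are continuous and
\begin{equation}\label{rates}
\lambda(t)\sim C_0(T-t)^{\nu},\qquad \sigma(t)\sim\frac{C_0^{-2}}{2\nu-1}(T-t)^{1-2\nu}\qquad\text{as }t\uparrow T .
\end{equation}
Moreover, $\sup_{[0,T)}\|r(t)\|_{H^1}\le\delta$ and $r(t)$ converges in $H^1$ as $t\uparrow T$. In particular, $\lambda(t)\|r_x(t)\|_{L^2}\to0$, and $U$ blows up at time $T$ with $\|U_x(t)\|_{L^2}\sim C_0^{-1}\|Q'\|_{L^2}(T-t)^{-\nu}$.
\end{theorem}

Rescaling a solution to bring its initial value close to $Q$ modifies $C_0$. To meet both requirements, we allow the scale to be a general function of the position. Fix $\kappa\in(0,\frac12]$ and $A\ge2$. A positive function $\ell\in C^4([1,\infty))$ is called \emph{admissible} if
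\begin{equation}\label{adm}
\ell(1)\le A,\qquad -x\ell'(x)\ge(1+2\kappa)\ell(x),\qquad |x^k\ell^{(k)}(x)|\le A\,\ell(x)\quad(1\le k\le4).
\end{equation}
Given $x_0\ge8$, define a time $T$ and a trajectory $\bar\sigma:[0,T)\to[x_0,\infty)$ by
\begin{equation}\label{traj}
\tau(x)=\int_x^\infty\ell^2,\qquad T=\tau(x_0),\qquad \tau(\bar\sigma(t))=T-t ,
\end{equation}
so that $\bar\sigma'=\ell(\bar\sigma)^{-2}$. With $m_0=\frac14\int Q$ and the cut-off $\chi$ of Section~\ref{S:not}, define the tail
\begin{equation}\label{deff}
f(x)=2m_0\Big(1-\chi\Big(\frac{4x}{x_0}\Big)\Big)\big(\sqrt\ell\,\big)'(x)\quad\text{for }x\ge1,\qquad f(x)=0\quad\text{for }x<1 .
\end{equation}

\begin{theorem}\label{th:2}
There exist $X_0$ and $C$, depending only on $\kappa$ and $A$, with the following property. For any admissible $\ell$ and any $x_0\ge X_0$, there exist a solution $U\in C([0,T),H^1)$ of \eqref{gkdv} and continuous functions $\lambda>0$, $\sigma$ such that, on $[0,T)$,
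\begin{equation}\label{main}
\Big|\frac{\lambda}{\ell(\bar\sigma)}-1\Big|+\Big|\frac{\sigma}{\bar\sigma}-1\Big|+\|U-Q_{\lambda,\sigma}+f\|_{H^1}\le C\bar\sigma^{-\kappa}.
\end{equation}
\end{theorem}

Four components of the proof in \cite{Man} are not needed here:
\begin{enumerate}
\item the nonlinear evolution of the tail and its pointwise asymptotics;
\item the refined profiles and the third modulation parameter;
\item the weighted energy estimates, with the virial spectral inequality of \cite{MM00} on which they rest;
\item the topological selection of the initial scale.
\end{enumerate}
On the other hand, \cite{Man} works forward in time from a large explicit class of initial data, while our solution is obtained by compactness and comes with no stability property. Our argument does not cover $\nu=\frac12$ or $\nu\ge1$.

\begin{remark}
The function $\ell(x)=x^{-3+\frac12\sin\log\log(ex)}$ is admissible. For the corresponding solution, $\log\lambda(t)/\log(T-t)$ oscillates between $\frac7{12}$ and $\frac58$ as $t\uparrow T$. The construction of oscillating rates is one of the problems listed in \cite[Section 1.3]{MP26}.
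\end{remark}

\subsection{Related results and origin of the method}
Continua of blow-up rates were constructed for energy critical wave equations in \cite{KST,KS}, and oscillating rates in \cite{DHKS}. For the critical Zakharov--Kuznetsov equation, Bozgan \cite{Boz} recently adapted the forward method of \cite{MMR3,Man}, also prescribing the scale as a function of the position.

Our proof draws on several known ideas. The relation \eqref{deff} between the tail and the scale comes from \cite{MMR3}. An ansatz in which a background is multiplied by an odd function with nonzero limits was introduced in \cite{MP24} and used in \cite{MP26} to prescribe the blow-up residue. Our function $\rho$ below is a multiple of the image of that odd function by the linearized operator. The orthogonality conditions, the virial functional and the use of a primitive of $\Lambda Q$ as a test function are those of Martel and Merle \cite{MM00,MM01}.

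Backward constructions by compactness go back to Merle \cite{Me90}, and we pass to the limit as in Martel \cite{Ma05}. Rapha\"el and Szeftel \cite{RS} corrected the energy by a virial term so that only the coercivity of the linearized operator is required. Martel and Pilod \cite{MP17} carried this over to the modified Benjamin--Ono equation. For wave equations, the conserved energy is used to bound the error around a prescribed residue in \cite{Je,JLR}.

The additional observation made here is that, for $\frac12<\nu<1$, the crudest ansatz is already accurate enough, and that the conservation laws reduce the whole error estimate to the study of one linear functional.

\subsection{Notation}\label{S:not}
We write $(\cdot,\cdot)$ for the scalar product of $L^2(\RR)$, and
\[
\Lambda g=\tfrac12g+yg',\qquad \cL g=-g''+g-5Q^4g .
\]
We fix a smooth even function $\chi:\RR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The constants $C$, and those implicit in $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $\kappa$ and $A$. The parameter $x_0$ is large, and we set
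\[
\eta=x_0^{-\kappa}.
\]

\subsection{Strategy of the proof}
We describe the four steps formally. They are carried out in Sections \ref{S:2}--\ref{S:5}.

\begin{enumerate}
\item \emph{The tail.} Let $y=(x-\sigma)/\lambda$, and let $\rho$ be an odd function with $\rho(\pm\infty)=\pm1$. We look for
\[
U\approx Q_{\lambda,\sigma}+f(x)\rho(y).
\]
Since $\int U\approx4m_0\lambda^{1/2}+\int f(x)\sgn(x-\sigma)\,dx$ is conserved, we expect $2m_0\,d(\lambda^{1/2})/d\sigma=f(\sigma)$. In view of \eqref{deff}, this leads to $\lambda\approx\ell(\sigma)$.

\item \emph{Size of the remainder.} In the variable $y$, this ansatz makes two errors. Near the soliton, it is wrong by a term of size $\lambda/\sigma$. Away from the soliton, freezing the tail costs $T-t\approx\lambda^2\sigma$. The first error is $o(\lambda)$ because $\nu>\frac12$, and the second is $o(\lambda)$ because $\nu<1$. We therefore aim at a bound $\|\vare\|_{H^1}\lesssim\lambda\sigma^{-\kappa}$ on the rescaled remainder $\vare$.

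\item \emph{Energy estimates.} The conservation laws give $(\cL\vare,\vare)\approx-2K$, where $K$ is essentially the scalar product of the remainder with $f\rho$. When $\rho'$ is proportional to $\Lambda Q$, the derivative of $K$ is an explicit quadratic form in $\vare$. A virial correction cancels its bad part, and the corrected functional, divided by $\ell(\sigma)^2$, is almost nondecreasing.

\item \emph{Construction.} We impose the ansatz at a time $t_*<T$ and solve backward. The scale is controlled by a localized version of the conservation of $\int U$. Finally, we let $t_*\uparrow T$.
\end{enumerate}

\section{Definition of the tail}\label{S:2}

Let $\ell$ be admissible. Integrating the bounds on $\ell'/\ell$ in \eqref{adm} gives, for $1\le x\le x'$,
\begin{equation}\label{ell}
\ell(x)\le Ax^{-1-2\kappa},\qquad \Big(\frac x{x'}\Big)^{A}\le\frac{\ell(x')}{\ell(x)}\le\frac x{x'},\qquad \tau(x)\le x\,\ell(x)^2 .
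\end{equation}
The tail vanishes for $x\le x_0/4$ and equals $2m_0(\sqrt\ell)'$ for $x\ge x_0/2$. By \eqref{adm} and \eqref{ell},
\begin{equation}\label{estf}
|f^{(k)}(x)|\lesssim\ell(x)^{1/2}x^{-1-k}\quad(x\ge1,\ 0\le k\le3),\qquad \|f\|_{H^3}+\|f\|_{W^{3,\infty}}\lesssim x_0^{-1}.
\end{equation}
Define
\[
\rho(y)=-\frac1{m_0}\int_0^y\Lambda Q .
\]
This function is odd. Since $\int_0^\infty\Lambda Q=-m_0$ and $|Q^{(k)}(y)|\lesssim e^{-|y|}$, we have
\begin{equation}\label{rho}
|\rho-\sgn|+\sum_{k=1}^3|\rho^{(k)}|\lesssim(1+|y|)e^{-|y|},\qquad(\rho,Q)=(\rho,\Lambda Q)=(\rho,Q')=0 .
\end{equation}
The first two orthogonality relations hold by parity, and the third one follows from $(\Lambda Q,Q)=0$.

Consider parameters $(\lambda,\sigma)$ such that
\begin{equation}\tag{BS1}\label{BS1}
\sigma\ge\frac{x_0}2,\qquad\Big|\frac{\lambda}{\ell(\sigma)}-1\Big|\le\sigma^{-\kappa},
\end{equation}
and set
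\[
F(y)=\lambda^{1/2}f(\sigma+\lambda y),\qquad Z=F\rho,\qquad b=-\frac{F(0)}{m_0},\qquad\mu=\ell(\sigma)\sigma^{-\kappa}.
\]
Note that $F(0)\rho'=b\Lambda Q$, and that $\mu$ is a decreasing function of $\sigma$.

\begin{lemma}\label{le:tail}
Assume \eqref{BS1}. Then $\lambda\le1$, $b=-(1+O(\eta))\ell'(\sigma)\approx\lambda/\sigma$, and
\begin{equation}\label{sizes}
\lambda^2\lesssim b\lesssim\eta\mu,\qquad\mu\lesssim\eta\lambda,\qquad\lambda^3\lesssim\eta b\mu .
\end{equation}
For $0\le k\le3$,
\begin{equation}\label{estF}
|\partial_y^kF|\lesssim b^{k+1}e^{|y|/10},\qquad|F-F(0)|\lesssim b^2e^{|y|/10},\qquad\|\partial_y^kF\|_{L^2}\lesssim\lambda^k .
\end{equation}
Moreover,
\begin{gather}
|Z|+|Z_y|\lesssim be^{|y|/10},\qquad\|Z\|_{L^\infty}^2+\|Z_y\|_{L^2}\lesssim\lambda,\qquad\|Z_{yy}+Z^5\|_{L^2}\lesssim b,\label{Z1}\\
|M(Z)-M(f)|+|E(Z)-\lambda^2E(f)|+|(Z,Q)|+|(Z,\Lambda Q)|+|(Z,Q')|\lesssim b^2 .\label{Z2}
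\end{gather}
\end{lemma}

\begin{proof}
By definition, $b=-(\lambda/\ell(\sigma))^{1/2}\ell'(\sigma)$, so $b\approx\lambda/\sigma\approx\mu\sigma^{\kappa-1}$. Since $\kappa\le\frac12$, this gives $b\lesssim\eta\mu$. Clearly $\mu\lesssim\eta\lambda$. By \eqref{ell}, $\lambda\sigma\lesssim\sigma^{-2\kappa}$. Hence $\lambda\le1$, $\lambda^2\lesssim b$ and $\lambda^3\approx b\lambda^2\sigma\lesssim\eta b\mu$.

If $\lambda y\ge-\sigma/2$, then \eqref{estf} gives $|\partial_y^kF|\lesssim(\lambda/\sigma)^{k+1}$. Otherwise $b|y|\gtrsim1$, and $|\partial_y^kF|\lesssim1\lesssim(b|y|)^{k+1}$. This proves the first bound in \eqref{estF}, and the second follows by integration. By scaling, $\|\partial_y^kF\|_{L^2}\lesssim\lambda^k$, $\|F\|_{L^\infty}^2\lesssim\lambda$, $M(F)=M(f)$ and $E(F)=\lambda^2E(f)$.

To pass from $F$ to $Z$, observe that any term containing $\rho^2-1$, $\rho^6-1$ or a derivative of $\rho$ is exponentially localized, so that \eqref{estF} applies to it. Together with $\lambda^2\lesssim b\lesssim\lambda$, this gives \eqref{Z1} and the first two bounds in \eqref{Z2}. The last three follow from $Z=F(0)\rho+O(b^2e^{|y|/10})$ and \eqref{rho}.
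\end{proof}

\section{Decomposition around the soliton}\label{S:3}

\subsection{The linearized operator}
Direct computations give $\cL\Lambda Q=-2Q$ and
\begin{equation}\label{scal}
(Q',y\Lambda Q)=\|\Lambda Q\|_{L^2}^2,\qquad(Q',\Lambda Q)=(\Lambda Q,y\Lambda Q)=(Q,\Lambda Q)=(Q,y\Lambda Q)=0 .
\end{equation}
We recall the classical coercivity property of $\cL$ (see \cite{We85} and \cite[Lemma 2.1]{MMR1}). There exists $\nu_0>0$ such that, for all $g\in H^1$,
\begin{equation}\label{coer}
(\cL g,g)\ge\nu_0\|g\|_{H^1}^2-\nu_0^{-1}\big[(g,Q)^2+(g,\Lambda Q)^2+(g,y\Lambda Q)^2\big].
\end{equation}

\subsection{Final data and bootstrap estimates}\label{S:boot}
Fix $t_*\in(0,T)$. A subscript $*$ indicates a value at time $t_*$. Let $\sigma_*=\bar\sigma(t_*)$ and $\lambda_*=\ell(\sigma_*)$. Let $\vare_*$ be the linear combination of $\Lambda Q$ and $y\Lambda Q$ for which $Z_*+\vare_*$ is orthogonal to these two functions. By \eqref{Z1} and \eqref{scal},
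\begin{equation}\label{final}
|\vare_*|+|\vare_*'|\lesssim b_*e^{-|y|/2},\qquad(\vare_*,Q)=0 .
\end{equation}
Let $u$ be the solution of \eqref{gkdv} such that
\[
u(t_*,x)=\lambda_*^{-1/2}(Q+Z_*+\vare_*)\Big(\frac{x-\sigma_*}{\lambda_*}\Big).
\]
This datum is in $H^3$. Thus $u\in C(H^3)\cap C^1(L^2)$ on its interval of existence, which justifies all the computations below.

For $t\le t_*$, we decompose
\begin{equation}\label{dec}
\lambda^{1/2}u(t,\sigma+\lambda y)=Q+v,\qquad v=Z+\vare,\qquad(v,\Lambda Q)=(v,y\Lambda Q)=0,
\end{equation}
where $\lambda(t)$, $\sigma(t)$ are $C^1$ functions equal to $\lambda_*$, $\sigma_*$ at $t_*$. In addition to \eqref{BS1}, we assume
\begin{equation}\tag{BS2}\label{BS2}
\|\vare\|_{H^1}\le\mu .
\end{equation}
Under these assumptions, Lemma~\ref{le:tail} gives
\begin{equation}\label{estv}
|v|\lesssim\mu e^{|y|/10},\qquad\|Z\|_{L^\infty}^4+\|\vare\|_{L^\infty}^4\lesssim\lambda^2 .
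\end{equation}

The derivatives of $v$ with respect to $\lambda$ and $\sigma$ are $\lambda^{-1}\Lambda(Q+v)$ and $\lambda^{-1}(Q+v)_y$. By \eqref{scal} and \eqref{estv}, the Jacobian matrix of the two orthogonality conditions is therefore $\lambda^{-1}(\|\Lambda Q\|_{L^2}^2\mathrm{Id}+O(\mu))$, which is invertible. By the implicit function theorem, the decomposition extends uniquely to a neighborhood of any time at which \eqref{BS1}--\eqref{BS2} hold.

These estimates hold strictly at $t_*$, by \eqref{final} and \eqref{sizes}. We denote by $I\subset[0,t_*]$ the largest interval containing $t_*$ on which $u$ exists and \eqref{dec}, \eqref{BS1}, \eqref{BS2} hold. Until the end of Section~\ref{S:4}, we work on $I$.

\subsection{Modulation estimates}
Introduce the rescaled time $s=\int_{t_*}^t\lambda^{-3}$, and set
\[
a_1=\frac{\lambda_s}\lambda,\qquad a_2=\frac{\sigma_s}\lambda-1,\qquad\cD=\partial_s-a_1\Lambda-(1+a_2)\partial_y .
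\]
The operator $\cD$ is the time derivative at fixed $x$: if $g(t,x)=\lambda^{-1/2}G(s,y)$, then $\lambda^3g_t=\lambda^{-1/2}\cD G$. In particular, $\cD F=0$, and \eqref{gkdv} becomes
\begin{equation}\label{eqv}
\cD v+(v_{yy}+5Q^4v+N)_y=a_1\Lambda Q+a_2Q',
\end{equation}
where, since $v$ is bounded,
\begin{equation}\label{N}
N=(Q+v)^5-Q^5-5Q^4v=10Q^3v^2+v^5+O(Q|v|^3).
\end{equation}
If $g\in C(H^3)\cap C^1(L^2)$, then $\frac d{ds}(G,v)=(\cD G,v)+(G,\cD v)$, that is,
\begin{equation}\label{test}
\frac d{ds}(G,v)=(\cD G+G_{yyy}+5Q^4G_y,v)+(G_y,N)+(G,a_1\Lambda Q+a_2Q').
\end{equation}

\begin{lemma}\label{le:mod}
We have $|a_1|+|a_2|\lesssim\mu$ and $|b_s|\lesssim b\mu$. In particular, $\sigma$ is increasing on $I$.
\end{lemma}

\begin{proof}
Take $G=\Lambda Q$ and $G=y\Lambda Q$ in \eqref{test}. The left-hand side vanishes, so \eqref{scal} and \eqref{estv} give $|a_1|+|a_2|\lesssim\mu(1+|a_1|+|a_2|)$. This proves the first bound. Then $b_s=\frac12a_1b-(1+a_2)F_y(0)/m_0=O(b\mu+b^2)$.
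\end{proof}

\subsection{Mass and energy estimates}
We define
\[
K=(Z,v)-M(f).
\]
By \eqref{Z2}, $K=(Z,\vare)+O(b^2)$.

\begin{lemma}\label{le:cons}
We have
\begin{align}
2(v,Q)&=\int(\vare_y^2-5Q^4\vare^2)+O(\eta\mu^2),\label{vQ}\\
-2K&=(\cL\vare,\vare)+O(\eta\mu^2).\label{KL}
\end{align}
In particular,
\begin{equation}\label{orth}
|(v,Q)|\lesssim\mu^2,\qquad|(\vare,Q)|+|(\vare,\Lambda Q)|+|(\vare,y\Lambda Q)|\lesssim\eta\mu .
\end{equation}
\end{lemma}

\begin{proof}
The quantities $\Delta_M=M(u)-M(Q)-M(f)$ and $\Delta_E=E(u)-E(f)$ do not depend on time. Expanding $M(u)=M(Q+Z+\vare)$ and using \eqref{Z2}, we find
\begin{equation}\label{mass}
\Delta_M=2(v,Q)+2K+\int\vare^2+O(b^2).
\end{equation}
Next, $E(Q)=0$ and $Q''+Q^5=Q$ give
\[
\lambda^2E(u)=E(Q+v)=-(v,Q)-\frac52\int Q^4v^2+E(v)+O\Big(\int Q|v|^3\Big).
\]
The last term is $O(\mu^3)$, and $\int Q^4v^2=\int Q^4\vare^2+O(b\mu)$. By \eqref{Z1}, \eqref{Z2} and \eqref{estv},
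\begin{align*}
E(v)&=E(Z)-(Z_{yy}+Z^5,\vare)+\frac12\int\vare_y^2+O\Big(\int(Z^4+\vare^4)\vare^2\Big)\\
&=\lambda^2E(f)+\frac12\int\vare_y^2+O(b\mu+\lambda^2\mu^2).
\end{align*}
Therefore, by \eqref{sizes},
\begin{equation}\label{energy}
2\lambda^2\Delta_E=-2(v,Q)+\int(\vare_y^2-5Q^4\vare^2)+O(\eta\mu^2).
\end{equation}

At time $t_*$, the quantities $(v,Q)$, $K$ and $\|\vare\|_{H^1}^2$ are $O(b_*^2)$, by \eqref{final}, \eqref{Z1} and \eqref{Z2}. Hence $|\Delta_M|\lesssim\eta\mu_*^2$ and $|\Delta_E|\lesssim\eta\sigma_*^{-2\kappa}$. Since $\sigma\le\sigma_*$, it follows that $|\Delta_M|+\lambda^2|\Delta_E|\lesssim\eta\mu^2$ on $I$. Now \eqref{vQ} follows from \eqref{energy}, and \eqref{KL} from the sum of \eqref{mass} and \eqref{energy}. Finally, \eqref{orth} follows from \eqref{vQ}, \eqref{dec} and $|\vare-v|\lesssim be^{|y|/10}$.
\end{proof}

\section{Energy estimates}\label{S:4}

Let $B\ge2$ be a large constant, to be fixed in Section~\ref{S:5}. Set
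\[
\zeta(y)=\chi\Big(\frac yB\Big),\qquad\phi(y)=\int_0^y\Big[\chi^2\Big(\frac zB\Big)-\frac1B\chi^2\Big(\frac z{B^2}\Big)\Big]dz .
\]
The two terms in the bracket have the same integral on each half-line, so $\phi$ has compact support. Moreover,
\begin{equation}\label{phi}
|\phi'-\zeta^2|+|\phi'''|\lesssim B^{-1},\qquad|\phi'-1|+|\phi-y|\lesssim B^{-1}(1+y^2).
\end{equation}
We denote by $C_B$ constants that may also depend on $B$. We take $x_0$ so large, depending on $B$, that $\eta\le B^{-1}$ and $C_B\eta\le B^{-1}$ for each of the finitely many such constants below. Define
\[
V=\int\phi v^2,\qquad\cH=-2K-bV .
\]

\begin{proposition}[Monotonicity formula]\label{pr:mono}
On $I$, we have
\begin{equation}\label{HL}
\cH=(\cL\vare,\vare)+O(B^{-1}\mu^2)
\end{equation}
and
\begin{equation}\label{mono}
\frac d{ds}\Big[\frac{\cH}{\ell(\sigma)^2}\Big]\ge-\frac CB\,\frac{\sigma_s}{\sigma^{1+2\kappa}} .
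\end{equation}
\end{proposition}

The proof combines the following two identities, in which the terms containing $yQ^3Q'$ will cancel.

\begin{lemma}\label{le:K}
We have $\displaystyle K_s=b\int(\vare_y^2+10yQ^3Q'\vare^2)+O(\eta b\mu^2)$.
\end{lemma}

\begin{proof}
We apply \eqref{test} with $G=Z$. By \eqref{sizes}, the errors $b^2\mu$, $b\mu^3$ and $\lambda^3\mu$ are all $O(\eta b\mu^2)$.

\emph{Linear term.} Since $\cD F=0$, we have $\cD Z=-(1+a_1y+a_2)F\rho'$. Using \eqref{estF}, and then $F(0)\rho'=b\Lambda Q$ and $\cL\Lambda Q=-2Q$, we obtain
\begin{align*}
\cD Z+Z_{yyy}+5Q^4Z_y&=-F\cL\rho'-(a_1y+a_2)F\rho'+\rho F_{yyy}+O(b^2e^{-|y|/2})\\
&=2bQ-b(a_1y+a_2)\Lambda Q+\rho F_{yyy}+O(b^2e^{-|y|/2}).
\end{align*}
The second term is orthogonal to $v$. For the third one, $\int FF_{yyy}=0$ and \eqref{estF} give
\[
(\rho F_{yyy},v)=\int(\rho^2-1)FF_{yyy}+(\rho F_{yyy},\vare)=O(b^5+\lambda^3\mu).
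\]
Thus the linear term equals $2b(v,Q)+O(\eta b\mu^2)$.

\emph{Nonlinear term.} Since $\int Z_yZ^5=0$, \eqref{Z1} and \eqref{estv} give
\[
|(Z_y,v^5)|=|(Z_y,v^5-Z^5)|\lesssim\int|Z_y|(Z^4+\vare^4)|\vare|\lesssim\lambda^3\mu .
\]
Moreover, $Z_y=b\Lambda Q+O(b^2e^{|y|/10})$. Hence, by \eqref{N} and \eqref{estv},
\[
(Z_y,N)=10b\int Q^3\Lambda Q\,\vare^2+O(b^2\mu+b\mu^3+\lambda^3\mu).
\]

\emph{Modulation term.} By \eqref{Z2} and Lemma~\ref{le:mod}, $(Z,a_1\Lambda Q+a_2Q')=O(b^2\mu)$.

To conclude, we add the three terms and use \eqref{vQ} and $10Q^3\Lambda Q=5Q^4+10yQ^3Q'$.
\end{proof}

\begin{lemma}\label{le:V}
We have $\displaystyle V_s=-\int\zeta^2(3\vare_y^2+\vare^2)+\int(5Q^4-20yQ^3Q')\vare^2+O(B^{-1}\mu^2)$.
\end{lemma}

\begin{proof}
We have $V_s=2(\phi v,\cD v)-\int(1+a_1y+a_2)\phi'v^2$. Inserting \eqref{eqv} and integrating by parts,
\begin{align*}
V_s={}&-\int\phi'(3v_y^2+v^2)+\int(\phi'''+5Q^4\phi'-20Q^3Q'\phi)v^2\\
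&+2(\phi v,a_1\Lambda Q+a_2Q')+2((\phi v)_y,N)-\int(a_1y+a_2)\phi'v^2 .
\end{align*}
On the support of $\phi$, we have $|Z|+|Z_y|\le C_Bb$. In the first line, we may therefore replace $v$ by $\vare$, with an error at most $C_Bb\mu\le C_B\eta\mu^2$. By \eqref{phi}, this line then has the announced form.

The last two terms are bounded by $C_B\mu^3\le C_B\eta\mu^2$. For the remaining one, \eqref{phi} allows us to replace $\phi$ by $y$, with an error $O(B^{-1}\mu^2)$. We conclude using $(v,y\Lambda Q)=0$ and $(v,yQ')=-\frac12(v,Q)=O(\mu^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mono}]
Since $|V|\le C_B\mu^2$, estimate \eqref{HL} follows from \eqref{KL}. Also, $|b_sV|\le C_Bb\mu^3$ by Lemma~\ref{le:mod}. Lemmas \ref{le:K} and \ref{le:V} thus give
\[
\cH_s=b\int\big[(3\zeta^2-2)\vare_y^2+\zeta^2\vare^2-5Q^4\vare^2\big]+O(B^{-1}b\mu^2).
\]
Adding $2b\cH$ and using \eqref{HL},
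\begin{align*}
\cH_s+2b\cH&=b\int\big[3\zeta^2\vare_y^2+(2+\zeta^2)\vare^2-15Q^4\vare^2\big]+O(B^{-1}b\mu^2)\\
&\ge3b\,(\cL(\zeta\vare),\zeta\vare)-CB^{-1}b\mu^2 .
\end{align*}
In the last step we used $\zeta^2\le1$, $\int(\zeta\vare)_y^2=\int\zeta^2\vare_y^2-\int\zeta\zeta''\vare^2$ and $|\zeta''|+(1-\zeta^2)Q^4\lesssim B^{-1}$.

By \eqref{orth}, the scalar products of $\zeta\vare$ with $Q$, $\Lambda Q$ and $y\Lambda Q$ are $O(B^{-1}\mu)$. Therefore \eqref{coer} yields
\[
\cH_s+2b\cH\ge-CB^{-1}b\mu^2 .
\]
Finally, Lemmas \ref{le:tail} and \ref{le:mod} give $\frac d{ds}\ell(\sigma)^{-2}=2b(1+O(\eta))\ell(\sigma)^{-2}$ and $b\approx\sigma_s/\sigma$. Since $|\cH|\lesssim\mu^2=\ell(\sigma)^2\sigma^{-2\kappa}$, we obtain \eqref{mono}.
\end{proof}

\section{Construction of blowing up solutions}\label{S:5}

\begin{proposition}\label{pr:unif}
If $B$ and then $x_0$ are large enough, depending only on $\kappa$ and $A$, then for every $t_*\in(0,T)$ we have $I=[0,t_*]$, and \eqref{main} holds on $[0,t_*]$ with $u$ in place of $U$.
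\end{proposition}

\begin{proof}
We improve each of the bootstrap estimates on $I$.

\medskip
\emph{Closing \eqref{BS2}.} By \eqref{HL} and \eqref{final}, $\cH_*\lesssim B^{-1}\mu_*^2$. Integrating \eqref{mono} from $t$ to $t_*$ gives
\[
\frac{\cH}{\ell(\sigma)^2}\le\frac CB\big(\sigma_*^{-2\kappa}+\sigma^{-2\kappa}\big),\qquad\text{so that}\qquad\cH\le\frac CB\mu^2 .
\]
By \eqref{HL}, \eqref{coer} and \eqref{orth}, $\|\vare\|_{H^1}^2\le CB^{-1}\mu^2$. We now fix $B$ so that $\|\vare\|_{H^1}\le\frac12\mu$.

\medskip
\emph{Closing \eqref{BS1} for $\lambda$.} Let $h=\lambda^{1/2}-\ell(\sigma)^{1/2}$. Take $t_1<t_2$ in $I$ such that $\sigma(t_2)\le2X$, where $X=\sigma(t_1)$. We claim that
\begin{equation}\label{dyadic}
|h(t_1)-h(t_2)|\lesssim\ell(X)^{1/2}X^{-2\kappa}.
\end{equation}
Let $g(x)=g_0(x/X)$, where $g_0$ is a fixed smooth function, supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,3]$. On $[t_1,t_2]$ we have $\lambda\approx\ell(X)$, and $|f|\lesssim\lambda^{1/2}/X$ on the support of $g$. In the original variables, \eqref{dec} reads
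\begin{equation}\label{orig}
u=Q_{\lambda,\sigma}+f(x)\rho(y)+\lambda^{-1/2}\vare(y),\qquad y=\frac{x-\sigma}\lambda .
\end{equation}
Hence, by \eqref{rho} and \eqref{BS2},
\[
\int ug\,dx=4m_0\lambda^{1/2}+\int fg\,\sgn(x-\sigma)\,dx+O\big(\lambda^{3/2}X^{-1}+\mu X^{1/2}\big).
\]
Up to a term independent of $t$, the integral on the right equals $-2\int_X^\sigma f$, and thus $-4m_0\ell(\sigma)^{1/2}$. By \eqref{ell}, the error is $O(\ell(X)^{1/2}X^{-2\kappa})$. So, for some $c_X$ independent of $t\in[t_1,t_2]$,
\[
\int ug\,dx=4m_0h+c_X+O\big(\ell(X)^{1/2}X^{-2\kappa}\big).
\]
On the support of $g'$ we have $|y|\ge X/(2\lambda)$, so each term in \eqref{orig} is $O(\lambda^{1/2})$ there. Therefore, by \eqref{gkdv},
\[
\Big|\frac d{dt}\int ug\,dx\Big|=\Big|\int(ug'''+u^5g')\,dx\Big|\lesssim\ell(X)^{1/2}.
\]
Since $\sigma_t=(1+a_2)\lambda^{-2}$, we have $t_2-t_1\lesssim X\ell(X)^2\lesssim X^{-2\kappa}$, and \eqref{dyadic} follows.

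Given $t\in I$, split $[t,t_*]$ at the times when $\sigma$ takes the values $2^j\sigma(t)$, and sum \eqref{dyadic} over the pieces. Since $h_*=0$ and $\ell$ is decreasing, we get $|h|\lesssim\ell(\sigma)^{1/2}\sigma^{-2\kappa}$. Thus, for $x_0$ large,
\[
\Big|\frac\lambda{\ell(\sigma)}-1\Big|\le C\sigma^{-2\kappa}\le\frac12\sigma^{-\kappa}.
\]

\medskip
\emph{Closing \eqref{BS1} for $\sigma$.} We have
\[
\frac d{dt}\tau(\sigma)=-(1+a_2)\frac{\ell(\sigma)^2}{\lambda^2}=-1+O(\sigma^{-\kappa}).
\]
We integrate from $t$ to $t_*$, using that $\sigma$ is increasing and $\tau(\sigma_*)=T-t_*$. This gives $\tau(\sigma)=(1+O(\sigma^{-\kappa}))\,\tau(\bar\sigma)$. By \eqref{ell}, $-x\tau'(x)/\tau(x)\ge1$, so
\begin{equation}\label{pos}
|\log(\sigma/\bar\sigma)|\lesssim\sigma^{-\kappa}.
\end{equation}
In particular, $\sigma\ge\frac34\bar\sigma\ge\frac34x_0$.

\medskip
\emph{Conclusion.} On $I$ we have $\lambda\gtrsim\lambda_*$, so $\|u\|_{H^1}$, $\lambda_t$ and $\sigma_t$ are bounded. By the Cauchy theory, $I$ is closed. Since all the estimates have been strictly improved, the continuation argument of Section~\ref{S:boot} gives $I=[0,t_*]$.

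The bounds on $\lambda$ and $\sigma$ in \eqref{main} follow from \eqref{BS1}, \eqref{pos} and \eqref{ell}. By \eqref{orig},
\[
u-Q_{\lambda,\sigma}+f=f(x)(1+\rho(y))+\lambda^{-1/2}\vare(y).
\]
The last term is $O(\mu/\lambda)=O(\sigma^{-\kappa})$ in $H^1_x$. The other one is $O(\sigma^{-1})$ in $H^1_x$. Indeed, $\|f\|_{H^1(x>\sigma/2)}\lesssim\sigma^{-1}$, we have $|1+\rho(y)|\lesssim\lambda/\sigma$ for $x\le\sigma/2$, and the term in which $\rho$ is differentiated has norm $\lambda^{-1}\|F\rho'\|_{L^2}\lesssim b/\lambda\lesssim\sigma^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $t_n\uparrow T$, and let $(u_n,\lambda_n,\sigma_n)$ be given by Proposition~\ref{pr:unif} with $t_*=t_n$. For each $t'<T$, the quantities $\|u_n\|_{H^1}$, $|\log\lambda_n|$, $\sigma_n$, $|\lambda_n'|$ and $|\sigma_n'|$ are bounded on $[0,t']$, uniformly for large $n$. After extraction, $(\lambda_n,\sigma_n)$ converges locally uniformly on $[0,T)$ to a continuous pair $(\lambda,\sigma)$ with $\lambda>0$.

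We check that $(u_n(0))$ is precompact in $L^2$. Let $\gamma>0$, and choose $t'<T$ such that the right-hand side of \eqref{main} is at most $\gamma$ at time $t'$. Then $\|u_n(t')\|_{L^2(|x|>X)}\le2\gamma$ for $X$ large, uniformly for large $n$. With $\psi=1-\chi(\cdot/X)$, we have on $[0,t']$
\[
\Big|\frac d{dt}\int u_n^2\psi\Big|=\Big|\int\Big(\frac53u_n^6-3(\partial_xu_n)^2\Big)\psi'+\int u_n^2\psi'''\Big|\le\frac{C(t')}X .
\]
Hence $\int_{|x|>2X}u_n(0)^2\le5\gamma^2$ for $X$ large, uniformly for large $n$. Together with the $H^1$ bound, this proves precompactness. By interpolation, after a further extraction, $u_n(0)$ converges in $H^{1/2}$ to some $U_0\in H^1$.

Let $U$ be the solution with datum $U_0$, and let $T_1$ be its maximal time of existence in $H^1$. For $t<\min(T,T_1)$, continuous dependence gives $u_n(t)\to U(t)$ in $H^{1/2}$, and thus weakly in $H^1$. By weak lower semicontinuity of the norm, \eqref{main} holds for these $t$. In particular, the $H^1$ norm of $U$ cannot blow up before $T$, so $T_1\ge T$.
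\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $\alpha=\frac\nu{2\nu-1}$, so that $\alpha>1$. For $0<c\le1$, the function
\[
\ell(x)=x^{-\alpha-1}+cx^{-\alpha}
\]
is admissible with $\kappa=\frac12\min(1,\alpha-1)$ and $A=(\alpha+4)^4$. These constants do not depend on $c$. Let $(U,\lambda,\sigma)$ be given by Theorem~\ref{th:2}, and let $r=U-Q_{\lambda,\sigma}$. By \eqref{main} and \eqref{estf}, $\sup_{[0,T)}\|r\|_{H^1}\lesssim\eta$, and $r(t)\to-f$ in $H^1$ as $t\uparrow T$.

As $x\to\infty$, $\tau(x)\sim(2\nu-1)c^2x^{-1/(2\nu-1)}$. By \eqref{traj}, it follows that
\[
\ell(\bar\sigma(t))\sim C_1(T-t)^\nu,\qquad C_1=(2\nu-1)^{-\nu}c^{1-2\nu}.
\]
Integrating $\bar\sigma'=\ell(\bar\sigma)^{-2}$ and using \eqref{main}, we obtain \eqref{rates} with $C_1$ in place of $C_0$.

Now let $\lambda_0=x_0^{-\alpha-1}$, and consider the solution
\[
\widetilde U(t,x)=\lambda_0^{1/2}U\big(\lambda_0^3t,\lambda_0x+\sigma(0)\big),\qquad0\le t<\widetilde T=\lambda_0^{-3}T .
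\]
Its parameters are $\widetilde\lambda(t)=\lambda(\lambda_0^3t)/\lambda_0$ and $\widetilde\sigma(t)=(\sigma(\lambda_0^3t)-\sigma(0))/\lambda_0$. They satisfy \eqref{rates} at time $\widetilde T$, with the constant $C_1\lambda_0^{3\nu-1}$. Since $(\alpha+1)(2\nu-1)=3\nu-1$, this constant equals $C_0$ if we choose
\[
c=\big(C_0(2\nu-1)^\nu\big)^{-\frac1{2\nu-1}}\lambda_0^{\alpha+1}.
\]
With this choice, $cx_0\to0$ as $x_0\to\infty$. In particular, $c\le1$ for $x_0$ large.

Since $\lambda_0\le1$, the rescaled remainder is still $O(\eta)$ in $H^1$, uniformly in time, and it converges in $H^1$ as $t\uparrow\widetilde T$. Finally, $\widetilde\sigma(0)=0$ and
\[
\widetilde\lambda(0)=(1+O(\eta))\frac{\ell(x_0)}{\lambda_0}=(1+O(\eta))(1+cx_0).
\]
Thus $\|\widetilde U(0)-Q\|_{H^1}\to0$ as $x_0\to\infty$. For $x_0$ large enough, $\widetilde U$ has all the properties stated in Theorem~\ref{th:1}.
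\end{proof}

\end{document}
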